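# A short proof of the dimension formula for $G^1$ splines on quad meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blidia, Mourrain and Villamizar computed the dimension of the space of $G^1$ splines with 4-split macro-patches on a quadrilateral mesh of arbitrary topology. We prove their formula by applying rank–nullity to one linear system. Every term but one counts unknowns or equations. The last term counts the dependencies among the equations, one for each crossing vertex. The proof is self-contained and elementary. It also shows that the formula is a lower bound without the separability hypothesis.

## 1. Introduction

Let $S$ be the space of $G^1$ splines on a quad mesh whose restriction to each face is a $C^r$ tensor-product spline of bidegree $(k,k)$, with one interior knot in each direction. The main theorem of Blidia, Mourrain and Villamizar [1, Theorem 7.1] states that, when $k$ is at least the *separability* $\mathfrak s^*$ of the mesh, $\dim S$ equals

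$$
D=(2k-r-3)^2F_2+\sum_\tau d_\tau+4F_2-9F_1+3F_0+F_+ . \tag{1}
$$

Here $F_2,F_1,F_0,F_+$ count faces, edges, vertices and crossing vertices. The number $d_\tau$ is the dimension of a space of syzygies attached to the edge $\tau$.

**Previous work.** The analogous formula for polynomial patches is due to Mourrain, Vidunas and Villamizar [2]; see also Vidunas [3]. The proof of (1) in [1] has four stages.

1. It constructs generators for modules of spline syzygies from $\mu$-bases, and uses them to study the Taylor maps at the ends of an edge.
2. It computes the dimension of a space of splines attached to each edge.
3. It takes the dimension of a space of Taylor data at each vertex from [2, Proposition 5.1], and lifts these data to splines.
4. It combines the pieces through exact sequences. Terms that count crossing edges occur in both the edge and the vertex dimensions, and cancel in the sum.

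Blidia, Mourrain and Xu [4] later derived dimensions and vertex, edge and face bases from separability for B-spline patches. Mantzaflaris, Mourrain, Villamizar and Yuan [5] gave a homological framework for polynomial patches. I know of no proof of (1) that avoids the decomposition into local spline spaces.

**What is new.** Section 3 proves (1) without this decomposition. We treat the mixed derivative at each corner as a free unknown. Every vertex then contributes exactly three further unknowns, and every interior edge exactly ten equations, whatever the gluing data. The terms that count crossing edges never arise. No module theory and no result of [1]–[5] is used. The same count gives $\dim S\ge D$ whenever $2k-r\ge3$.

Section 4 recovers a local basis, bounds $\mathfrak s^*$ and computes $d_\tau$, all without $\mu$-bases. It is not needed for the proof of (1).

One point in the statement needs care. The printed definition of separability [1, Definition 4.11] is weaker than the property that the proof in [1] uses under that name. We use the latter. Section 5 shows that (1) is false under the printed definition. It also shows that the degree bound in [1, Proposition 4.10] needs correction.

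**Borrowed ideas.** Step 1 of the proof is the classical corner compatibility of Coons patches [6]. Counting constraints, with one redundancy at each singular vertex, goes back to Strang [7] and Morgan and Scott [8] for planar triangulations. The weighted sum at the end of Step 3 is the one used in [2], following Peters and Fan [9], to derive condition (C2) below.

## 2. The theorem

### Splines

A *mesh* is a finite set of unit squares, the faces, with some sides identified isometrically in pairs. An identified pair is an *interior edge*, and an unpaired side is a *boundary edge*. A *vertex* is a class of corners under these identifications. Its corners form a cycle if the vertex is interior, and a chain otherwise. The mesh need not be orientable.

Fix $0\le r\le k$. Let $U=U_k^r$ be the space of $C^r$ functions on $[0,1]$ that are polynomials of degree at most $k$ on each of $[0,\frac12]$ and $[\frac12,1]$. Put
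$$N=\dim U=2k-r+1.$$
On each side of a square, a function in $U\otimes U$ has a trace $g\in U$ and an inward transversal derivative $h\in U$.

Each interior edge carries *gluing data* $\mathfrak a=a/c$ and $\mathfrak b=b/c$. The functions $a,b,c$ are continuous on $[0,1]$ and polynomial on each half, and $b,c$ have no zeros. The space $S$ consists of the families $(f_\sigma)$, with one $f_\sigma\in U\otimes U$ for each face, such that on each interior edge the two traces are the same function $g$ and the two transversal derivatives $h^\pm$ satisfy

$$
h^-=\mathfrak a\,g'+\mathfrak b\,h^+ . \tag{2}
$$

For $r=0$, this is read on each half of the edge. Reversing the parameter or exchanging the two sides preserves the form of (2). So we may write it from either end and either side.

For an interior edge $\tau$, let $W_\tau$ be the space of triples $(g,h^+,h^-)\in U^3$ satisfying (2). Let $d_\tau$, written $\tilde d_\tau(k,r)$ in [1], be the dimension of the syzygy space
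$$
\{(A,B,C)\in U_{k-1}^{r-1}\times U\times U:\ aA+bB+cC=0\}.
$$
Smoothness $C^{-1}$ means no condition at $\frac12$. The map $(g,h^+,h^-)\mapsto(g',h^+,-h^-)$ sends $W_\tau$ onto this space, and its kernel consists of the triples $(\text{constant},0,0)$. Hence $\dim W_\tau=d_\tau+1$.

For a boundary edge, let $W_\tau=U^2$ be the space of all pairs $(g,h)$, and put $d_\tau=2N+1$. This convention is implicit in [1]: it is the value for which Lemma 4.13 and Remark 4.14 there agree.

### Vertices

Number the edge ends at a vertex consecutively, and cyclically if the vertex is interior. Let corner $i$ lie between ends $i$ and $i+1$. If end $i$ belongs to an interior edge, write (2) with parameter $t=0$ at the vertex and with $h^+$ on the side of corner $i$. Put
$$
\alpha_i=\mathfrak a(0),\quad \beta_i=\mathfrak b(0)\ne0,\quad \alpha_i'=\mathfrak a'(0),\quad \beta_i'=\mathfrak b'(0),\quad
M_i=\begin{pmatrix}0&1\\ \beta_i&\alpha_i\end{pmatrix}.
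$$
Such an end is *crossing* if $\alpha_i=0$. Ends of boundary edges are never crossing. A *crossing vertex* is a vertex all of whose ends are crossing.

We assume the compatibility Conditions 3.1 and 3.2 of [1].

- **(C1)** At an interior vertex of valence $n$, we have $M_1M_2\cdots M_n=I$.
- **(C2)** A crossing vertex has valence four and, with $\kappa_i=\alpha_i'+\beta_{i-1}'/\beta_{i-1}$, satisfies
$$\kappa_1+\beta_1\kappa_3=0,\qquad \kappa_2+\beta_2\kappa_4=0.$$

Valence four is assumed explicitly in [2] and implicitly in [1]. Remark 2 treats other valences.

### Separability

The *end values* of an element of $W_\tau$ at an end $t=0$ are

- $g(0),\ g'(0),\ h^+(0),\ (h^+)'(0),\ (h^-)'(0)$ for an interior edge;
- $g(0),\ g'(0),\ h(0),\ h'(0)$ for a boundary edge.

We omit $h^-(0)$ because (2) determines it. At a crossing end $i$, differentiating (2) gives the relation

$$
\alpha_i'\,g'(0)+\beta_i'\,h^+(0)+\beta_i\,(h^+)'(0)-(h^-)'(0)=0. \tag{3}
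$$

The edge $\tau$ is *separable in degree $k$* if the only linear relations on $W_\tau$ among the end values at its two ends are combinations of the relations (3) at its crossing ends.

For an interior edge, this says that the ten end values have rank $10$ minus the number of crossing ends. In the notation of [1], it says that $T_{\gamma,\gamma'}$ has image $\mathcal H(\gamma)\times\mathcal H(\gamma')$. This is the property used in [1, Lemma 4.13 and Proposition 5.2].

Since $W_\tau$ grows with $k$, separability persists in higher degrees. Let $\mathfrak s(\tau)$ be the least degree in which it holds, and let $\mathfrak s^*=\max_\tau\mathfrak s(\tau)$.

> **Theorem 1.** Assume (C1) and (C2).
>
> (a) If $k\ge\mathfrak s^*$, then $\dim S=D$.
>
> (b) If $2k-r\ge3$, then $\dim S\ge D$.

## 3. Proof of Theorem 1

In both cases the functionals $\varphi(0),\varphi'(0),\varphi(1),\varphi'(1)$ are independent on $U$. In case (a), this is separability applied to $g$. In case (b), $U$ contains either all cubics or the functions $1,t,t^2,(t-\frac12)_+^2$.

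**Step 1: the faces.** Choose a basis of $U$ in which the first four coordinates of $\varphi$ are $\varphi(0),\varphi'(0),\varphi(1),-\varphi'(1)$. An element of $U\otimes U$ is then an $N\times N$ matrix. Its first four rows and first four columns are the pairs $(g,h)$ on the four sides.

These rows and columns overlap in a $4\times4$ block. The block lists four numbers for each corner: the value, the derivatives along the two sides leaving the corner, and the mixed derivative in those two directions. So the four pairs $(g,h)$ can be prescribed exactly when adjacent sides agree on these numbers, and then $(N-4)^2$ entries remain free. Therefore
$$
\dim S=(N-4)^2F_2+\dim X,
$$
where $X\subset\bigoplus_\tau W_\tau$ is the space of families that agree at every corner.

**Step 2: unknowns and equations.** A *jet* at a vertex consists of a number $p$ and one number $q_i$ for each end, such that

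$$
q_{i-1}=\alpha_iq_i+\beta_iq_{i+1} \tag{4}
$$

whenever end $i$ belongs to an interior edge. Equivalently, $(q_i,q_{i-1})^T=M_i(q_{i+1},q_i)^T$. The $M_i$ are invertible, so two consecutive $q_i$ determine the others. These two are free: at a boundary vertex the recursion does not have to close up, and at an interior vertex it closes up by (C1). So the jets at any vertex form a space of dimension $3$.

Take as unknowns an element of $W_\tau$ for each edge, a jet at each vertex, and a number $s_i$ at each corner. At an end $i$ of an interior edge, impose the five equations

$$
g(0)=p,\quad g'(0)=q_i,\quad h^+(0)=q_{i+1},\quad (h^+)'(0)=s_i,\quad (h^-)'(0)=s_{i-1}. \tag{5}
$$

By (2) and (4), they imply a sixth, $h^-(0)=q_{i-1}$. At an end of a boundary edge, only one of $h^\pm$ is present, and we impose the four of these six equations that make sense.

The system says that both sides of corner $i$ give it the data $(p,q_i,q_{i+1},s_i)$. So every solution gives an element of $X$. Conversely, an element of $X$ determines all the numbers $p,q_i,s_i$, and (4) holds by (2) at $t=0$. Thus $X$ is isomorphic to the solution space.

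An interior edge brings $d_\tau+1$ unknowns and $10$ equations. A boundary edge brings $d_\tau-1$ unknowns and $8$ equations. The corners and vertices bring $4F_2+3F_0$ unknowns. Let $\rho$ be the dimension of the space of linear dependencies among the equations. Rank–nullity gives

$$
\dim S=(N-4)^2F_2+\sum_\tau(d_\tau-9)+4F_2+3F_0+\rho=D-F_++\rho. \tag{6}
$$

**Step 3: the dependencies.** The left sides of the equations involve only edge unknowns, and the right sides involve only unknowns at vertices. So a dependency must cancel the left sides edge by edge, and the right sides vertex by vertex.

At a crossing end $i$, combine the equations (5) with the coefficients of (3). The left sides cancel, and the right sides give
$$
R_i=\alpha_i'q_i+\beta_i'q_{i+1}+\beta_is_i-s_{i-1}.
$$
If every edge is separable, the only way to cancel all the left sides is to take a multiple $w_i$ of this combination at each crossing end.

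We claim that the weights at a vertex for which $\sum_iw_iR_i$ vanishes identically form a space of dimension $1$ if the vertex is crossing, and $0$ otherwise. The claim gives $\rho\ge F_+$ in general and $\rho=F_+$ when $k\ge\mathfrak s^*$. By (6), it proves the theorem.

Put $w_i=0$ at ends that are not crossing, and $\beta_i=1$ at ends of boundary edges. The unknown $s_i$ cancels exactly when
$$w_{i+1}=\beta_iw_i .$$
So if one weight vanishes, all do. This proves the claim at a vertex that is not crossing.

At a crossing vertex, (C1) reads $\beta_1\beta_3=\beta_2\beta_4=1$. So all the $s_i$ cancel exactly when $w$ is a multiple of $(1,\beta_1,\beta_1\beta_2,\beta_2)$. By (4), $q_1=\beta_2q_3$ and $q_4=\beta_1q_2$. For this vector $w$, we get
$$
\sum_iw_iR_i=\sum_iw_i\kappa_iq_i=(\kappa_1+\beta_1\kappa_3)\,q_1+\beta_1(\kappa_2+\beta_2\kappa_4)\,q_2,
$$
which vanishes by (C2). ∎

**Remark 2.** Suppose that only (C1) holds. At a crossing vertex of valence $n$, the $M_i$ are antidiagonal, so $n$ is even and $\beta_1\cdots\beta_n=1$. Step 3 gives one dependency if the form $\sum_i\beta_1\cdots\beta_{i-1}\kappa_iq_i$ vanishes on all jets, and none otherwise. So Theorem 1 remains true if $F_+$ counts only the crossing vertices at which this form vanishes.

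## 4. Bases and explicit values

### A local basis

Let $k\ge\mathfrak s^*$. Call the data $(p,q,s)$ at a vertex *admissible* if $(p,q)$ is a jet and $R_i=0$ at each crossing end. To obtain such data, choose a jet, and choose one $s_i$ in each maximal run of corners joined across crossing ends. The equations $R_i=0$ determine the other $s_i$. Around a crossing vertex they are consistent by Step 3.

Form three families of splines, setting all unspecified data to zero.

- **Vertex splines.** For each vector in a basis of the admissible data at a vertex, choose a solution of the end equations on each incident edge. Separability says that a solution exists.
- **Edge splines.** For each edge $\tau$, take a basis of the elements of $W_\tau$ whose end values all vanish.
- **Face splines.** For each free matrix entry in Step 1, set that entry to $1$.

Given $f\in S$, a unique combination of vertex splines has the same vertex data as $f$. After subtracting it, a unique combination of edge splines has the same edge data. What remains is a unique combination of face splines. So the three families form a basis of $S$. Each member is supported on the faces containing its vertex, edge or face.

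### A bound on the separability

A boundary edge is separable as soon as $N\ge4$, by the first paragraph of Section 3. For an interior edge, put $\ell=\max(\deg a,\deg b,1+\deg c)$.

**Proposition 3.** *An interior edge is separable for $k\ge\ell+r+3$. If $a,b,c$ are $C^r$, then $k\ge\ell+4$ suffices. If in addition $r\le2$, then $k\ge\ell+3$ suffices.*

*Proof.* Suppose that $\Pi$ is a space of splines of degree at most $k-\ell$ with three properties:

1. $aP,bP,cP$ are $C^r$ for all $P\in\Pi$;
2. the numbers $P(0),P'(0),P(1),P'(1)$ can be prescribed freely;
3. these four numbers vanish for some nonzero $P_0\ge0$ in $\Pi$.

For $P,Q\in\Pi$ and $g_0\in\mathbb R$, the triple
$$
g=g_0+\int_0^t cP,\qquad h^+=cQ,\qquad h^-=aP+bQ
$$
lies in $W_\tau$. Since $c$ has no zeros, we can prescribe $g',g'',h^+,(h^+)'$ at both ends. Since $\int_0^1cP_0\ne0$, we can then prescribe $g(0)$ and $g(1)$, by choosing $g_0$ and adding a multiple of $P_0$ to $P$. At an end that is not crossing, the derivative of (2) contains $g''$ with a nonzero coefficient. So $(h^-)'$ can be prescribed there too, and the edge is separable.

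It remains to choose $\Pi$.

- In general, take the span of $t^j(1-2t)_+^{r+1}$ for $j=0,1,2$ and their mirror images under $t\mapsto1-t$. Let $P_0=t^2(1-2t)_+^{r+1}$.
- If $a,b,c$ are $C^r$, take the polynomials of degree at most $4$, with $P_0=t^2(1-t)^2$.
- If also $r\le2$, take $U_3^2$. Let $P_0$ equal $t^2(3-4t)$ on $[0,\frac12]$, extended symmetrically. ∎

### The value of $d_\tau$

As in [1, §4.1], assume that $a,b,c$ are $C^r$ and that their polynomial pieces $a_j,b_j,c_j$, for $j=1,2$, satisfy $\gcd(b_j,c_j)=1$. Put
$$
n_j=\max(\deg a_j,\deg b_j,\deg c_j),\qquad m_j=\max(\deg a_j-1,\deg b_j,\deg c_j).
$$
Let $\delta=1$ if $a(\frac12)=0$, and $\delta=0$ otherwise. Write $\mathcal P_k$ for the polynomials of degree at most $k$. Let $Z_j\subset\mathcal P_{k-1}\times\mathcal P_k\times\mathcal P_k$ be the solution space of $a_jA+b_jB+c_jC=0$.

**Proposition 4** (compare [1, Propositions 4.3 and 4.8]). *If $k>r$ and $k\ge r+\min(n_1,n_2)$, then*
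$$d_\tau=\dim Z_1+\dim Z_2-2(r+1)+\delta .$$
*If also $k\ge\max(m_1,m_2)$, then $d_\tau=4k-2r-m_1-m_2+\delta$.*

*Proof.* Put $e_j=\max(\deg b_j,\deg c_j)$. If $k\ge e_j$, the solutions of $b_jB+c_jC=0$ in $\mathcal P_k^2$ are the pairs $Q\,(c_j,-b_j)$ with $Q\in\mathcal P_{k-e_j}$. Counting dimensions gives

$$
b_j\mathcal P_k+c_j\mathcal P_k=\mathcal P_{k+e_j}. \tag{7}
$$

A spline syzygy is an element of $Z_1\times Z_2$ with the required smoothness at $\frac12$. Suppose that $A$ is $C^{r-1}$ and $B$ is $C^r$. Then $C=-\mathfrak aA-\mathfrak bB$ is $C^{r-1}$, and the jump of $C^{(r)}$ is $-\mathfrak a(\frac12)$ times the jump of $A^{(r)}$. So smoothness amounts to $2(r+1)-\delta$ conditions: the derivatives of $A$ of order at most $r-\delta$, and those of $B$ of order at most $r$, have no jump.

To see that these conditions are independent, assume $n_1\le n_2$ and take any $A\in\mathcal P_r$. Then $a_1A\in\mathcal P_k$, so (7) extends $A$ to an element of $Z_1$. Since $c_1(\frac12)\ne0$, adding $Q\,(0,c_1,-b_1)$ with $Q\in\mathcal P_r$ gives $B$ any Taylor polynomial of order $r$ at $\frac12$. Taking zero in $Z_2$, we obtain arbitrary jumps. This proves the first formula.

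If $k\ge m_j$, then $a_j\mathcal P_{k-1}+b_j\mathcal P_k+c_j\mathcal P_k=\mathcal P_{k+m_j}$. For $m_j=e_j$ this follows from (7). For $m_j>e_j$, the polynomials $a_jt^i$ with $0\le i<k$ supply the missing degrees. Hence $\dim Z_j=2k+1-m_j$, which gives the second formula. ∎

## 5. Two corrections to [1]

**The definition of separability.** Definition 4.11 of [1] asks only that the image of $W_\tau$ under the end values be the product of its images at the two ends. It does not ask that these two images be as large as possible. Under this literal reading, (1) can fail.

Cut $[-1,1]^2$ into four squares along the axes, and take $k=3$, $r=1$. On each interior edge, with $t=0$ at the origin, put
$$\mathfrak a=t^2(1-2t)_+^2,\qquad \mathfrak b=-1.$$
Conditions (C1) and (C2) hold. Equation (2) reads $h^++h^-=\mathfrak ag'$. Since $\mathfrak a$ has degree four on $[0,\frac12]$, this holds exactly when $g$ is constant on $[0,\frac12]$ and $h^-=-h^+$.

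Thus $\dim W_\tau=3+6$ and $d_\tau=8$. We have $g'(0)=0$, while $g(0),g(1),g'(1)$ and the values of $h^+,(h^+)'$ at both ends are free. So the product property holds. It also holds on the boundary edges, where $d_\tau=13$. Formula (1) gives
$$D=16+(4\cdot8+8\cdot13)+16-108+27+1=88.$$

However, $S$ is the space of $C^1$ bicubic splines on the uniform $4\times4$ grid that are constant on the four grid segments at the origin. The bicubic splines have $100$ free Hermite data. Constancy imposes ten independent conditions on these data: four equalities of values and six vanishing first derivatives. So $\dim S=90$.

**The degree bound.** Proposition 4.10 of [1] asserts separability, in our sense, for $k\ge\max_j\max(\nu_j+2,\ \mu_j+r+1)$. Here $\mu_j\le\nu_j$ are the degrees of a $\mu$-basis of the syzygies on half $j$.

Take $r=1$ and $(a,b,c)=(1+t^2,-1,1)$. Neither end is crossing. A $\mu$-basis is $(0,1,1)$, $(1,a,0)$, so the asserted bound is $k\ge4$.

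For $k=4$, the equation $(1+t^2)g'=h^++h^-$ forces $g\in U_3^2$, a space of dimension $5$. The ten end values are determined by $g$ and four values of $h^+$ and $(h^+)'$. Their rank is therefore at most $9$, and the edge is not separable. Proposition 3 gives $\mathfrak s(\tau)=5$, so its bound $\ell+3$ is attained.
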